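\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{{\varepsilon}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\I{{\cal I}}
\def\K{{\cal K}}
\def\reals{{\mathbb R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Geometric Permutations Induced by Planes\\ and by Higher-Dimensional Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-flat that meets all members of a $(k-1)$-separated collection of $n$
convex sets in $\reals^d$ induces an order type on the collection. In 1996,
Goodman, Pollack and Wenger bounded the number of these order types by
$O(n^{k(k+1)(d-k)})$. We reduce this exponent for all $2\le k\le d-2$, and
construct collections with many order types. For planes, the maximum lies
between $\Omega(n^{5d-16})$ and $O(n^{5d-10})$. In general the exponent is
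$\Theta(k^2d)$ whenever $d\ge 2k$, although a $k$-flat has only $(k+1)(d-k)$
degrees of freedom.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $1\le k<d$, and consider convex sets $K_1,\ldots,K_n$ in
$\reals^d$. A \emph{$k$-transversal} of $\K=\{K_1,\ldots,K_n\}$ is a $k$-flat
that meets every $K_a$. Suppose that $\K$ is \emph{$(k-1)$-separated}, meaning
that no $(k-1)$-flat meets $k+1$ of its members. An oriented $k$-transversal
then gives any $k+1$ members of $\K$ a well-defined orientation. The list of
these orientations is the \emph{order type}, or \emph{geometric permutation},
that the transversal induces. We write $g_{k,d}(n)$ for the largest number of
order types that can be induced on one such collection. When $k=1$, separation
is pairwise disjointness, and the order type is the order in which a line
visits the sets.

\medskip
\noindent{\bf Previous work.}
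The counting problem for lines goes back to Katchalski, Lewis and
Zaks~\cite{KLZ}, and was solved in the plane by Edelsbrunner and
Sharir~\cite{ES}. In $\reals^d$, Katchalski, Lewis and Liu~\cite{KLL} gave a
lower bound of $\Omega(n^{d-1})$, and Wenger~\cite{Wen} an upper bound of
$O(n^{2d-2})$. Rubin, Kaplan and Sharir~\cite{RKS}, whose paper is the starting
point of this one, reduced the latter to $O(n^{2d-3}\log n)$.

Order types of separated collections entered transversal theory through the
extension of Hadwiger's theorem to hyperplanes, by Goodman and
Pollack~\cite{GP}. For hyperplanes, Cappell et al.~\cite{Cap} obtained the
bound $g_{d-1,d}(n)=O(n^{d-1})$. For the remaining values of $k$, Goodman,
Pollack and Wenger~\cite{GPW} proved in 1996 that
$$
g_{k,d}(n)=O\big(n^{k(k+1)(d-k)}\big).
$$
They showed that the orientation of $k+1$ sets depends only on the direction of
the transversal. Directions have $k(d-k)$ degrees of freedom, and the
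$(k+1)$-tuples of sets give rise to $O(n^{k+1})$ surfaces in the space of
directions. For $2\le k\le d-2$ we know of no later improvement, and of no
lower bound of comparable size.

\medskip
\noindent{\bf The space of transversals.}
A $k$-flat in $\reals^d$ has $(k+1)(d-k)$ degrees of freedom. If the sets of
$\K$ are compact and semi-algebraic of constant description complexity, then
their oriented $k$-transversals form $O(n^{(k+1)(d-k)})$ connected
components~\cite{PR}, and the order type is constant on each component. For
lines, Wenger's theorem says that the resulting bound on the number of order
types holds for convex sets of any shape. For $k\ge2$ the exponent
of~\cite{GPW} is $k$ times the number of degrees of freedom. This raises the
question whether the extra factor comes only from the proof, or whether
arbitrary convex sets admit more order types than simply shaped ones.

\medskip
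\noindent{\bf Our results.}
We show that neither of these two exponents is the right one. For planes the
two candidates are $3d-6$ and $6d-12$, and we prove that, for every $d\ge4$,
$$
g_{2,d}(n)=\Omega(n^{5d-16})\qquad\mbox{and}\qquad g_{2,d}(n)=O(n^{5d-10}).
$$
More generally, for all $2\le k\le d-2$ we prove that $g_{k,d}(n)$ is
$\Omega(n^{L(k,d)})$ and $O(n^{U(k,d)})$, where
\begin{align}
L(k,d)&=\sum_{(k+1)/2<j\le\min\{k+1,\,d-k\}} j\,(d+2-2j),\label{eq:L}\\
U(k,d)&=(2k+1)(d-k)+\sum_{i=2}^{k-1}\min\{k(d-k),\ i(d+1-i)\}.\label{eq:U}
\end{align}
The following table lists the exponents for small $k$ and $d\ge10$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$k$ & degrees of freedom & $L(k,d)$ & $U(k,d)$ & exponent of \cite{GPW}\\ \hline
$2$ & $3d-6$  & $5d-16$  & $5d-10$  & $6d-12$\\
$3$ & $4d-12$ & $7d-36$  & $9d-23$  & $12d-36$\\
$4$ & $5d-20$ & $12d-76$ & $14d-44$ & $20d-80$
\end{tabular}
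\end{center}
We always have $U(k,d)\le(k^2+1)(d-k)$, so the bound of~\cite{GPW} is improved
throughout this range. Also $U(k,d)\le\frac12k(k+3)d$, about half the old
exponent when $d\gg k\gg1$. On the other hand, $L(k,d)=\Omega(k^2d)$ for all
$d\ge2k$, with an absolute constant, so an extra factor of order $k$ is
necessary. For fixed $k$ and large $d$, the ratio $U/L$ is below $1.36$. It
tends to $1$ when $k=2$; for $k\ge3$ we do not determine the exact coefficient
of~$d$.

The upper bound rests on the fact that an orientation can often be read from a
small part of the transversal. Suppose that we know the orientations of all
tuples that contain $K_1,\ldots,K_i$. We show that every other orientation is
then a semi-algebraic function of the oriented subflat spanned by $i$ points of
the transversal, one in each of these sets. We split the transversals into
classes in several rounds, using polynomial partitioning. Tuples that contain
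many of the sets $K_1,\ldots,K_{k+1}$ are few, so their orientations are
settled early. Each later round can therefore work with a smaller subflat, and
thus with fewer parameters. In the last round a single point suffices, and
there we extend the convexity argument that Rubin, Kaplan and Sharir apply to
their popular vertices.

The lower bound follows the same hierarchy. We build a \emph{counter} of rank
$j$: a group of convex sets that passes through $\Omega(n^j)$ order types as
one parameter of the transversal varies, and that needs to see this parameter
only on a $(j-1)$-dimensional subflat. We then represent flats as graphs of
differential operators, which makes room for $d+2-2j$ independent counters of
each rank $j$ that occurs in~(\ref{eq:L}).

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:planes}
develops the tools for the upper bound and applies them to planes, and
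Section~\ref{sec:higher} treats larger $k$. Section~\ref{sec:lower} contains
the construction.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf The setup.}
Put $r=k+1$ and $c=d-k$, and assume that $n\ge r$. Unless we say otherwise,
implied constants depend only on $d$. We identify $\reals^d$ with the
hyperplane $x_0=1$ in $\reals^{d+1}$, and a $k$-flat $F$ with its linear span,
which has dimension $r$. If $F$ is oriented, $\det_F$ denotes the determinant
with respect to a positive basis of $F$.

Call convex sets $C_1,\ldots,C_m$ in a real vector space \emph{independent} if
every choice of points $p_a\in C_a$ is linearly independent. Thus $\K$ is
$(k-1)$-separated exactly when every $r$ of its members are independent. We use
three elementary facts.
\begin{enumerate}
\item[(P1)] Suppose that for each $\sigma\in\{-1,1\}^m$ there is a linear
functional $h_\sigma$ with $\sigma_ah_\sigma>0$ on $C_a$ for all $a$. Then the
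sets are independent, since a dependence $\sum\lambda_ap_a=0$ is contradicted
by any $\sigma$ with $\sigma_a\lambda_a\ge0$ for all $a$. For compact sets the
converse holds too, because independence gives
$0\notin\conv\bigcup_a\sigma_aC_a$.
\item[(P2)] Consequently, sufficiently small neighborhoods of independent
compact sets are independent.
\item[(P3)] Sets whose images under a linear map are independent are themselves
independent.
\end{enumerate}

Let $\K$ be $(k-1)$-separated. For an oriented transversal $F$, choose points
$p_a(F)\in K_a\cap F$. For a sequence $I$ of indices, let $p_I(F)$ be the
matrix with columns $p_a(F)$, $a\in I$. The order type induced by $F$ is the
function
$$
\chi_F(I)=\sgn{\det}_F\big(p_I(F)\big)
$$
on sequences of $r$ distinct indices. The determinant has no zero on the convex
set $\prod_{a\in I}(K_a\cap F)$, so $\chi_F$ takes the values $\pm1$ and does
not depend on the choice of the points.

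For the upper bounds we fix a set $\F$ of oriented transversals that contains
one representative of each order type. Replacing $K_a$ by
$\conv\{p_a(F)\mid F\in\F\}$, we may assume that the sets are compact.

\medskip
\noindent{\bf More definitions.}
A \emph{tuple} is a set of $r$ indices, listed in increasing order. For each
tuple $I$ and each $\sigma\in\{-1,1\}^I$, fix a functional $h_{I,\sigma}$ as in
(P1). For $a\in I$, put
$$
K_a^I=\{x\in\reals^{d+1}\mid \sigma_ah_{I,\sigma}(x)>0\mbox{ for all }\sigma\}.
$$
These $r$ convex sets contain the respective sets $K_a$, are independent, and
are each defined by $2^r$ linear inequalities. This use of separating
hyperplanes comes from \cite{GPW,Wen}.

A \emph{class} is a subset $\G$ of $\F$. A tuple $I$ is \emph{active} on $\G$
if $\chi_F(I)$ takes both values as $F$ ranges over $\G$. Put
$B=\{1,\ldots,r\}$. The \emph{level} of a tuple $I$ is $|I\setminus B|$. There
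are at most $2^rn^\ell$ tuples of level $\ell$.

\section{The Number of Geometric Permutations Induced by Planes}
\label{sec:planes}

The lemmas of this section hold for every $k$. We put $k=2$ only at its end.

\subsection{Reading orientations from a subflat}

We begin with a fact about sign vectors. The sign of a vector is taken
coordinatewise. For an $r\times i$ matrix $\Lambda$, let $\omega(\Lambda)$ be
the vector of signs of its $i\times i$ minors.

\begin{lemma}\label{lem:signs}
Let $\Lambda,\Lambda'$ be real $r\times i$ matrices of rank $i$, with
$\omega(\Lambda')=-\omega(\Lambda)$. Then $\sgn(\Lambda'u)=-\sgn(\Lambda u)$
for some nonzero $u\in\reals^i$.
\end{lemma}
\begin{proof}
This is clear for $i=1$, so let $i\ge2$. The vector $\omega(\Lambda)$, known up
to negation, determines the set $\{\sgn(\Lambda u)\mid u\in\reals^i\}$. (This
is the standard fact that a chirotope determines the covectors of its oriented
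matroid; see \cite[Chapter~3]{OM}.) Hence the hyperplanes defined by the rows
of $\Lambda$, and those defined by the rows of $\Lambda'$, cut $\reals^i$ into
two complete fans of pointed cones, labeled by the same sign vectors and having
the same face relations.

Choose a vector in the relative interior of each nonzero cone of each fan.
These vectors define barycentric subdivisions of the two fans. Map the vectors
of the first fan to the equally labeled vectors of the second, and extend
linearly over each simplicial cone. We obtain a continuous map $\varphi$ of
$\reals^i\setminus\{0\}$ to itself, with
$\sgn(\Lambda'\varphi(u))=\sgn(\Lambda u)$ for all $u$.

Let $M,M'$ be nonsingular $i\times i$ submatrices of $\Lambda,\Lambda'$ in the
same rows. The vectors $M'\varphi(u)$ and $Mu$ have the same nonzero sign
vector, so the segment between them misses the origin. Thus $\varphi$ is
homotopic to $(M')^{-1}M$, which has negative determinant, and so $\varphi$ has
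degree $-1$. It follows that $\varphi(u)$ is a negative multiple of $u$ for
some $u$, since otherwise a straight-line homotopy would join $\varphi$ to the
identity. This $u$ is as required.
\end{proof}

An \emph{$i$-frame} on a class $\G$ assigns to each $F\in\G$ a
$(d+1)\times i$ matrix $Q(F)$, whose columns are linearly independent vectors
of $F$. The frame is \emph{steady} if, for every sequence $J$ of $r-i$ indices,
$$
\sgn{\det}_F\big(Q(F),p_J(F)\big)\in\{-1,0,1\}
$$
is the same for all $F\in\G$.

\begin{lemma}\label{lem:read}
Let $Q$ be a steady $i$-frame on $\G$. For every tuple $I$ there is a
semi-algebraic set $S_I$ of $(d+1)\times i$ matrices, of constant description
complexity, such that for all $F\in\G$,
$$
\chi_F(I)=1\quad\Longleftrightarrow\quad Q(F)\in S_I.
$$
\end{lemma}
\begin{proof}
Write $Q(F)=p_I(F)\Lambda(F)$, where $\Lambda(F)$ is an $r\times i$ matrix with
rows indexed by $I$. For $J\subset I$ of size $r-i$,
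$$
{\det}_F\big(Q(F),p_J(F)\big)=
\pm\det\Lambda(F)_{I\setminus J}\cdot{\det}_F\big(p_I(F)\big),
$$
where the sign depends only on the position of $J$ in $I$. Since $Q$ is steady,
there is a fixed nonzero sign vector $\omega_I$ such that
$\omega(\Lambda(F))=\chi_F(I)\,\omega_I$ for all $F\in\G$.

Let $S_I$ be the set of all products $P'\Lambda'$, where $P'$ has columns
$p'_a\in K_a^I$, $a\in I$, and $\omega(\Lambda')=\omega_I$. By quantifier
elimination, $S_I$ is semi-algebraic of constant description complexity. It
contains $Q(F)$ when $\chi_F(I)=1$.

Suppose that $\chi_F(I)=-1$ and that $Q(F)=P'\Lambda'$ is nevertheless such a
product. Apply Lemma~\ref{lem:signs} to $\Lambda(F)$ and $\Lambda'$, and put
$\lambda=\Lambda(F)u$ and $\mu=-\Lambda'u$. These vectors have the same nonzero
sign vector, and
$$
\sum_{a\in I}\big(\lambda_ap_a(F)+\mu_ap'_a\big)=Q(F)u-Q(F)u=0 .
$$
By convexity, the $a$-th term is $\lambda_a+\mu_a$ times a point of $K_a^I$.
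This contradicts the independence of the sets $K_a^I$.
\end{proof}

A frame remains steady if each $Q(F)$ is multiplied on the right by a matrix of
positive determinant. In this way we can make some $i\times i$ submatrix of
$Q(F)$ equal to ${\rm diag}(\pm1,1,\ldots,1)$. After $\G$ is split into $O(1)$
classes, according to the position of this submatrix and the sign, the matrices
of each class lie in an affine space of dimension $i(d+1-i)$. We say that a
frame \emph{has $e$ parameters} if such a normalization places its matrices in
$O(1)$ affine spaces of dimension $e$. Two kinds of frames will be used.

\smallskip
The \emph{direction frame} is a $k$-frame. Its columns form a basis of
$F\cap\{x_0=0\}$, chosen so that $\det_F(Q(F),p)>0$ for the points $p\in F$
with $x_0=1$. It is steady on every class. One of its rows vanishes, so it has
$kc$ parameters. For this frame Lemma~\ref{lem:read} recovers the observation
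of \cite{GPW} that direction determines order type.

\smallskip
The \emph{$i$-th reference frame} is $Q(F)=(p_1(F),\ldots,p_i(F))$. It has
$i(d+1-i)$ parameters. A tuple containing $1,\ldots,i$ has level at most $r-i$.
Hence this frame is steady on any class that has no active tuple of level at
most $r-i$.

\subsection{Splitting a class}

We use Guth's polynomial partitioning theorem~\cite{Guth} in the following
form. For every finite set $\Gamma$ of algebraic hypersurfaces of bounded
degree in $\reals^e$, and every $q\ge1$, there is a nonzero polynomial of
degree $O(q)$, such that each connected component of the complement of its zero
set meets at most $|\Gamma|/q$ members of $\Gamma$. For any polynomial of
degree $O(q)$, the number of these components is $O(q^e)$~\cite{War}.

\begin{lemma}\label{lem:split}
Let $\G$ be a class that admits a steady frame with $e$ parameters, let
$\I_0,\ldots,\I_r$ be sets of tuples, and let $q\ge1$. Then $\G$ can be
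partitioned into $O(q^e)$ classes, on each of which at most $|\I_\ell|/q$
tuples of $\I_\ell$ are active, for every $\ell$.
\end{lemma}
\begin{proof}
After splitting $\G$ into $O(1)$ classes, we regard the matrices $Q(F)$ as
finitely many points of $\reals^e$. By Lemma~\ref{lem:read}, $\chi_F(I)$ is
determined by the signs at $Q(F)$ of $O(1)$ nonconstant polynomials of bounded
degree. Replace each such polynomial $f$ by $f+\delta$ and $f-\delta$, using a
separate small generic $\delta>0$ each time. The new signs still determine
$\chi_F(I)$, the nonempty zero sets are distinct hypersurfaces, and none of
them contains a point $Q(F)$. Let $\Gamma_\ell$ consist of the $O(|\I_\ell|)$
hypersurfaces obtained from the tuples of $\I_\ell$.

Apply Guth's theorem to each $\Gamma_\ell$, with a suitable constant multiple
of $q$, and multiply the $r+1$ resulting polynomials. The complement of the
zero set $Z$ of the product has $O(q^e)$ components, each meeting at most
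$|\I_\ell|/q$ members of $\Gamma_\ell$, for every $\ell$. Move the points
$Q(F)$ slightly off $Z$, without crossing any of the hypersurfaces, and
partition $\G$ according to the components. If $I$ is active on one of the
resulting classes, then one of its hypersurfaces meets the corresponding
component.
\end{proof}

\subsection{The number of order types in a class}

The next lemma is the counterpart of the observation in \cite{RKS} that the
line associated with a popular vertex stabs all the sets that do not define the
vertex.

\begin{lemma}\label{lem:last}
Suppose that exactly $N$ tuples are active on a class $\G$, and that all of
them have level $r$. Then $|\G|=O(N^c+1)$.
\end{lemma}
\begin{proof}
Let $I$ be an active tuple, so $I\cap B=\emptyset$. For $F\in\G$ and $b\in B$,
write
$$
p_b(F)=\sum_{a\in I}\lambda_{ab}(F)\,p_a(F).
$$
Let $I[a\to b]$ be the sequence obtained from $I$ by putting $b$ in place of
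$a$. By Cramer's rule, $\sgn\lambda_{ab}(F)=\chi_F(I)\sigma_{ab}$, where
$\sigma_{ab}=\chi_F(I[a\to b])$. Tuples that meet $B$ are not active, so
$\sigma_{ab}$ does not depend on $F$.

We claim that the matrix $(\sigma_{ab})$ has rank one. Otherwise
$\sigma_{ab}\sigma_{a'b'}=-\sigma_{ab'}\sigma_{a'b}$ for some $a,a',b,b'$, and
then $\lambda_{ab}\lambda_{a'b'}-\lambda_{ab'}\lambda_{a'b}$ has the sign
$\sigma_{ab}\sigma_{a'b'}$ for every $F\in\G$. The sign of this minor also
equals $\chi_F(I)\,\chi_F(I[a\to b][a'\to b'])$, and the second factor is
constant on $\G$. So $\chi_F(I)$ is constant too, contrary to the choice of
$I$.

We can therefore write $\sigma_{ab}=\sigma_a\sigma'_b$, with
$\sigma\in\{-1,1\}^I$ and $\sigma'\in\{-1,1\}^B$. Put $h_I=h_{I,\sigma}$. All
terms of the sum $\sum_a\lambda_{ab}(F)h_I(p_a(F))$ have the same sign, and we
get
\begin{equation}\label{eq:side}
\sgn h_I(p_b(F))=\sigma'_b\,\chi_F(I)\qquad\mbox{for all }F\in\G,\ b\in B.
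\end{equation}

Suppose that there are tuples $I_1,\ldots,I_{c+1}$ on which the members of $\G$
realize all $2^{c+1}$ combinations of orientations. Consider the linear map
$H=(h_{I_1},\ldots,h_{I_{c+1}})$ from $\reals^{d+1}$ to $\reals^{c+1}$. By
(\ref{eq:side}), for each $b\in B$ the convex set $H(K_b)$ meets every open
orthant. It therefore lies in no closed halfspace bounded by a hyperplane
through the origin. Hence $H$ is onto and $0\in H(K_b)$. The kernel of $H$ has
dimension $d-c=r-1$ and meets each of $K_1,\ldots,K_r$, which contradicts their
independence.

The sign vectors that $\G$ induces on its $N$ active tuples are distinct, and
we have shown that they have VC-dimension at most $c$. By the Sauer--Shelah
lemma~\cite{Sau}, there are at most $\sum_{s\le c}\binom Ns$ of them.
\end{proof}

\begin{theorem}\label{thm:planes}
For every $d\ge4$, the plane transversals of a $1$-separated collection of $n$
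convex sets in $\reals^d$ induce $O(n^{5d-10})$ order types.
\end{theorem}
\begin{proof}
Here $r=3$ and $c=d-2$. Apply Lemma~\ref{lem:split} to $\F$, with the direction
frame, with $\I_\ell$ the set of all tuples of level $\ell$, and with
$q=16n^2$. We obtain $O(n^{4c})$ classes. On each of them at most
$n^{\ell-2}/2$ tuples of level $\ell$ are active. That is, fewer than $n$
tuples are active, and all have level $3$. By Lemma~\ref{lem:last}, each class
has $O(n^c)$ members, so $|\F|=O(n^{5c})$.
\end{proof}

\section{Geometric Permutations Induced by Higher-Dimensional Flats}
\label{sec:higher}

For $k\ge3$ we insert $k-2$ further rounds of splitting between the two steps
of the preceding proof. These are the rounds in which the reference frames are
available.

\begin{theorem}\label{thm:upper}
Let $2\le k\le d-2$. The $k$-transversals of a $(k-1)$-separated collection of
$n$ convex sets in $\reals^d$ induce $O(n^{U(k,d)})$ order types, where
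$U(k,d)$ is given by~(\ref{eq:U}).
\end{theorem}
\begin{proof}
Call a class \emph{$s$-settled} if, for every $\ell$, fewer than $n^{\ell-s}$
tuples of level $\ell$ are active on it. Such a class has no active tuple of
level at most $s$. As in the proof of Theorem~\ref{thm:planes},
Lemma~\ref{lem:split} with the direction frame and $q=2^{r+1}n^2$ partitions
$\F$ into $O(n^{2kc})$ classes that are $2$-settled.

Let $\G$ be $s$-settled, where $2\le s\le k-1$, and put $i=r-s$. Both the
direction frame and the $i$-th reference frame are steady on $\G$. Apply
Lemma~\ref{lem:split} to the one with fewer parameters, with $q=n$ and with
$\I_\ell$ the set of tuples of level $\ell$ that are active on $\G$. This
partitions $\G$ into $O(n^{\min\{kc,\,i(d+1-i)\}})$ classes that are
$(s+1)$-settled.

As $s$ runs from $2$ to $k-1$, the number $i$ runs from $k-1$ down to $2$. At
the end every class is $k$-settled, so it has fewer than $n$ active tuples, all
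of level $r$. By Lemma~\ref{lem:last} it has $O(n^c)$ members. Multiplying the
bounds of all the rounds proves the theorem.
\end{proof}

Taking the first term of each minimum in (\ref{eq:U}) gives
$U(k,d)\le(k^2+1)(d-k)$. Taking the second gives
$U(k,d)\le\big(2k+\binom k2\big)d=\frac12k(k+3)d$.

\section{The Lower Bound}\label{sec:lower}

\noindent{\bf Overview.}
We first construct a single counter, in its own space. Next we construct a
family of flats with one parameter for each counter, such that each parameter
can be recovered, almost exactly, on a suitable subflat. Finally we place each
counter on its subflat, and perturb the sets, one at a time, to make the whole
collection separated.

\subsection{A single counter}

\begin{lemma}\label{lem:counter}
Let $2\le j\le r$ and $m\ge2j$. There are a finite set $T\subset\reals$ of size
$\Omega(m^j)$, and maps $y_1,\ldots,y_m:\reals\to\reals^j$, with the following
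properties.\\
(a) We have $y_a(t)=(u_a,z_a(t))$, where $u_a\in\reals^{j-1}$ has first
coordinate $1$ and does not depend on $t$. For every $s<j$, the first $s$
coordinates of any $s$ of the vectors $u_a$ form a nonsingular matrix.\\
(b) For any distinct $t,t'\in T$ there is a set $J$ of $j$ indices such that
$\Delta_J(t)\Delta_J(t')<0$, where $\Delta_J(t)=\det(y_a(t))_{a\in J}$.\\
(c) Any $j$ of the polytopes
$P_a=\conv\{(y_a(t),\,t\,y_a(t))\mid t\in T\}\subset\reals^{2j}$ are
independent.
\end{lemma}
\begin{proof}
Choose $\xi_a\in\reals^{j-2}$ and $b_a\in\reals$, for $a=1,\ldots,m$, with all
coordinates algebraically independent over the rationals. Declare
$\lfloor m/2\rfloor$ of the indices \emph{moving} and the others
\emph{stationary}. For a small rational $\rho>0$, put
$$
y_a(t)=\begin{cases}(1,\ \xi_a,\ b_a)&\mbox{if $a$ is stationary,}\\
(1,\ \rho\xi_a,\ b_a+t)&\mbox{if $a$ is moving.}\end{cases}
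$$
Property (a) follows from algebraic independence. We examine $\Delta_J$
according to the number $q$ of moving indices in $J$.

If $q=0$, then $\Delta_J$ is a nonzero constant.

Let $q=1$, so $J$ consists of a moving index $a$ and a set $S$ of $j-1$
stationary ones. Then $\Delta_J$ is a nonconstant affine function of $t$. Its
root is $H_S(\rho\xi_a)-b_a$, where $H_S$ is the affine function on
$\reals^{j-2}$ with $H_S(\xi_s)=b_s$ for $s\in S$. As $\rho\to0$, the root
tends to $\sum_{s\in S}\beta_sb_s-b_a$, where the $\beta_s$ are the barycentric
coordinates of the origin with respect to the points $\xi_s$. The $\beta_s$ are
nonzero rational functions of these points, so different sets $J$ give
different limits. These $\Omega(m^j)$ limits cut $\reals$ into open intervals.
We let $T$ consist of one point from each interval. For small $\rho$, property
(b) holds and no root lies in $T$.

Let $q\ge2$, and suppose that the moving indices of $J$ are $1,\ldots,q$.
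Subtracting the row $y_1(t)$ from the rows $y_2(t),\ldots,y_q(t)$ turns them
into $(0,\rho(\xi_a-\xi_1),b_a-b_1)$. Expansion along the last column gives
$$
\Delta_J(t)=\rho^{q-2}\big(\Delta^0+\rho\,\Delta^1(\rho,t)\big),
$$
where $\Delta^1$ is a polynomial, and $\Delta^0$ is an integer polynomial in
the chosen coordinates that involves neither $t$ nor $\rho$. Up to sign, the
coefficient of $b_2$ in $\Delta^0$ is the determinant of the vectors
$\xi_a-\xi_1$, for $3\le a\le q$, and $\xi_s$, for the stationary $s\in J$. (An
empty determinant is $1$.) Hence $\Delta^0\ne0$, and for small $\rho$ the
function $\Delta_J$ has no root in $\conv T$.

It remains to prove (c). Suppose that $\sum_{a\in J}\lambda_aX_a=0$, where
$|J|=j$, $X_a\in P_a$, and $\lambda\ne0$. Write $X_a$ as the expectation of
$(y_a(t_a),t_ay_a(t_a))$, for a random variable $t_a$ with values in $T$. Then
$$
\sum_{a\in J}\lambda_au_a=0\qquad\mbox{and}\qquad
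\sum_{a\in J}\lambda_a{\bf E}\{t_a\}u_a=0.
$$
By (a), the linear dependence among these $j$ vectors $u_a$ is unique up to
scaling, and none of its coefficients is zero. So all the $t_a$ have the same
mean $\bar t\in\conv T$. Since the maps $y_a$ are affine, we get
$\sum_a\lambda_ay_a(\bar t)=0$, and thus $\Delta_J(\bar t)=0$. By the preceding
analysis, $J$ has exactly one moving index $a_0$, and $\bar t\notin T$. The
last coordinate of the dependence now reads
$$
0=\sum_{a\in J}\lambda_a{\bf E}\{t_az_a(t_a)\}
=\bar t\sum_{a\in J}\lambda_az_a(\bar t)+\lambda_{a_0}{\rm Var}(t_{a_0})
=\lambda_{a_0}{\rm Var}(t_{a_0}).
$$
Thus $t_{a_0}$ is constant, so $\bar t\in T$, a contradiction.
\end{proof}

For $j=2$, the $P_a$ are convex hulls of points on the rulings of a hyperbolic
paraboloid. Sets of this kind have been used before in transversal theory, for
example by Cheong, Goaoc and Holmsen~\cite{CGH}.

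\subsection{The transversals}

Let $V$ and $W$ be the spaces of real polynomials in a variable $\tau$, of
degree at most $k$ and at most $c-1$, respectively. We identify $\reals^{d+1}$
with $V\times W$, letting $x_0(v,w)$ be the coefficient of $\tau^k$ in $v$. The
graph of any linear map from $V$ to $W$ is a $k$-flat, which we orient by its
projection onto $V$.

Call an integer $j$ \emph{admissible} if $r/2<j\le\min\{r,c\}$. Write
$\partial$ for differentiation with respect to $\tau$. The following lemma is
an elementary form of the Clebsch--Gordan decomposition of the space of linear
maps from $V$ to $W$.

\begin{lemma}\label{lem:operators}
Let $j$ be admissible and let $i=r-j$. For every polynomial $f$ of degree at
most $d+1-2j$, there is a differential operator with polynomial coefficients,
$$
D_{i,f}=f\,\partial^i+(\mbox{terms of order less than }i),
$$
that maps $V$ into $W$.
\end{lemma}
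\begin{proof}
Both $\partial$ and $\tau\partial-\nu$ map polynomials of degree at most $\nu$
to polynomials of degree at most $\nu-1$. Apply one of the two for each of
$\nu=k,k-1,\ldots,k-i+1$, in this order. This yields operators with leading
term $\tau^a\partial^i$, for any $0\le a\le i$, that map $V$ to polynomials of
degree at most $j-1$. We may then multiply by $\tau^b$, for any
$0\le b\le c-j$. Since $i+c-j=d+1-2j$, this covers every monomial of $f$, and
the lemma follows by linearity.
\end{proof}

Take a set $G$ of counters, with $d+2-2j$ counters of each admissible rank $j$.
Denote the rank of $g\in G$ by $j_g$, so that $\sum_gj_g=L(k,d)$. Assume that
$n$ is large, and divide the indices $1,\ldots,n$ among the counters as evenly
as possible. We write $a\in g$ if the index $a$ is given to $g$. For each $g$,
Lemma~\ref{lem:counter} provides a set $T_g$ of size $\Omega(n^{j_g})$, and
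maps $y_a$ and polytopes $P_a$ for $a\in g$. A \emph{state} is a vector
$t=(t_g)\in\prod_gT_g$. There are $\Omega(n^{L(k,d)})$ states.

Fix distinct real numbers $\tau_g$, for $g\in G$. Given a state $t$ and an
admissible $j=r-i$, let $f_{i,t}$ be the polynomial of degree at most $d+1-2j$
with $f_{i,t}(\tau_g)=t_g$ for every counter $g$ of rank $j$. For a small
$\eta>0$, define
$$
\eps_0=1,\qquad\delta_i=\eta\,\eps_i,\qquad\eps_{i+1}=\eta\,\eps_i\,\delta_i^k,
$$
and put
$$
A_t=\sum_{i:\ r-i\ {\rm admissible}}\eps_i\,D_{i,f_{i,t}}\ :\ V\to W.
$$
Our transversals are the graphs $F_t$ of the maps $A_t$. Until $\eta$ is fixed,
implied constants may depend on everything chosen before $\eta$, including $n$.

Put $w_{g,s}=(\tau-\tau_g)^{k-s}$, and let $V_g^s$ be the span of
$w_{g,0},\ldots,w_{g,s-1}$. These spaces are in general position:
\begin{equation}\label{eq:direct}
\mbox{if }\ \sum_gs_g\le r,\ \mbox{ then the sum }\ \sum_gV_g^{s_g}\
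\mbox{ is direct.}
\end{equation}
Indeed, apply a linear functional on polynomials of degree at most $k$ in $x$
to $(\tau-x)^k$. The result is an element of $V$, whose coefficients determine
the functional. The functional $f\mapsto f^{(s)}(\tau_g)$ yields a nonzero
multiple of $w_{g,s}$. By Hermite interpolation, these functionals, for
$g\in G$ and $s<s_g$, are linearly independent.

For a counter $g$ of rank $j=r-i$, put $V_g=V_g^j$, and define an isomorphism
$E_g:\reals^j\to V_g$ by
$$
E_g(y)=\sum_{s=0}^{j-1}y^{(s)}\,\delta_i^s\,w_{g,s},\qquad
y=(y^{(0)},\ldots,y^{(j-1)}).
$$

\begin{lemma}\label{lem:recover}
For each counter $g$ there is a linear map $R_g:W\to\reals^{j_g}$ such that,
for every state $t$,
$$
R_gA_tE_g=t_g\,{\rm Id}+O(\eta).
$$
\end{lemma}
\begin{proof}
Let $j=j_g$, $i=r-j$ and $w_s=w_{g,s}$. Define $\Pi:W\to V_g$ by taking the
Taylor polynomial of degree $j-1$ at $\tau_g$, and then integrating $i$ times
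from $\tau_g$.

Let $s<j$. The polynomial $w_s$ vanishes at $\tau_g$ to order $k-s\ge i$. An
operator $D$ of order less than $i$, with polynomial coefficients, lowers this
order by less than $i$, so $\Pi Dw_s\in V_g^s$. For the same reason
$\Pi(f\partial^iw_s)\in f(\tau_g)w_s+V_g^s$ for any polynomial $f$. The
summands of $A_t$ with index larger than $i$ are $O(\eps_{i+1})$, and the
others are $O(1)$. Therefore
$$
\eps_i^{-1}\Pi A_tw_s=t_gw_s+\sum_{s'<s}O(1/\eps_i)\,w_{s'}
+\sum_{s'<j}O(\eps_{i+1}/\eps_i)\,w_{s'}.
$$
Put $R_g=\eps_i^{-1}E_g^{-1}\Pi$. Conjugation by $E_g$ multiplies the
coefficient of $w_{s'}$ in this formula by $\delta_i^{s-s'}$. The coefficients
in the first sum become $O(\delta_i/\eps_i)=O(\eta)$, and those in the second
become $O(\delta_i^{-k}\eps_{i+1}/\eps_i)=O(\eta)$.
\end{proof}

\subsection{The convex sets}

We first choose, independently of $\eta$, a direction of perturbation
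$\psi_a\in V$ for every index $a$. We require that, for each counter $g$, the
sum
\begin{equation}\label{eq:psi}
V_g+\sum_{g'\ne g}V_{g'}^{s_{g'}}+\sum_{a\in X}\reals\psi_a
\end{equation}
be direct whenever $X$ is a set of indices of $g$ and
$j_g+\sum_{g'\ne g}s_{g'}+|X|\le r$. By (\ref{eq:direct}), this is achieved by
choosing the $\psi_a$ one at a time, each outside finitely many proper
subspaces. Subtracting a multiple of $w_{g,0}$ from $\psi_a$, for $a\in g$,
does not affect the requirement, so we may assume that $\deg\psi_a<k$.

Given numbers $\zeta_a\ge0$, define, for $a\in g$,
$$
v_a(t)=E_g(y_a(t_g))+\zeta_a\psi_a,\qquad
K_a=\conv\{(v_a(t),A_tv_a(t))\mid t\mbox{ a state}\}.
$$
The polynomials $v_a(t)$ are monic of degree $k$. So each $K_a$ is a polytope
in $\reals^d$, and every $F_t$ meets every $K_a$. Let $\bar K_a$ be the
projection of $K_a$ to $V$. We call $K_a$ \emph{unperturbed} if $\zeta_a=0$.
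Consider the following three conditions.
\begin{enumerate}
\item[(I)] For each counter $g$, any $r-j_g$ or fewer of the sets $\bar K_a$,
for $a\notin g$, and $\{\psi_a\}$, for $a\in g$, have independent images in
$V/V_g$.
\item[(II)] Any $r$ or fewer of the sets $K_a$ are independent, provided that
they include at most $j_g$ unperturbed sets of each counter $g$.
\item[(III)] For any distinct states $t,t'$, there is a tuple $I$ such that
$\det(v_a(t))_{a\in I}\cdot\det(v_a(t'))_{a\in I}<0$.
\end{enumerate}

\begin{lemma}\label{lem:start}
If all $\zeta_a$ are zero and $\eta$ is sufficiently small, then (I), (II) and
(III) hold.
\end{lemma}
\begin{proof}
Take $s<j_g$ indices of a counter $g$, and a point in each of the corresponding
sets $\bar K_a$. These points have the form $E_g(u_a,z_a)$, with $z_a=O(1)$. By
Lemma~\ref{lem:counter}(a), the first $s$ coordinates of the vectors
$(u_a,z_a)$ form a fixed nonsingular matrix. Hence the points are linearly
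independent. Applying the inverse of this matrix and rescaling, we see that
their span has a basis of the form
$$
w_{g,l}+\sum_{s\le l'<j_g}O(\delta_i^{\,l'-l})\,w_{g,l'},\qquad l=0,\ldots,s-1,
$$
where $i=r-j_g$. So the span tends to $V_g^s$ as $\eta\to0$, uniformly in the
choice of the points.

All ranks exceed $r/2$, so in (I) every counter $g'\ne g$ contributes at most
$r-j_g<j_{g'}$ sets. Thus (I) follows, for small $\eta$, from the convergence
just shown and from the directness of (\ref{eq:psi}).

Consider a subcollection as in (II). If every counter $g$ contributes fewer
than $j_g$ sets, then, in the same way, (\ref{eq:direct}) shows that their
projections to $V$ are independent, and (P3) applies. Otherwise some counter
$g$ contributes exactly $j_g$ sets. These lie in $V_g\times W$. Projecting to
$V/V_g$ and using (I), we see that in any linear dependence the other sets have
zero coefficients. It thus suffices to show that these $j_g$ sets are
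independent. By Lemma~\ref{lem:recover}, the linear map
$(v,w)\mapsto(E_g^{-1}v,R_gw)$ on $V_g\times W$ sends $(v_a(t),A_tv_a(t))$ to
$$
\big(y_a(t_g),\ t_g\,y_a(t_g)+O(\eta)\big).
$$
So it sends $K_a$ into an $O(\eta)$-neighborhood of $P_a$. Independence now
follows from Lemma~\ref{lem:counter}(c), (P2) and (P3).

For (III), choose $g$ with $t_g\ne t'_g$, and let $J$ be the set of indices of
$g$ given by Lemma~\ref{lem:counter}(b). Complete $J$ to a tuple $I$ by
$r-j_g$ indices of another counter. (If $j_g<r$, there are
$(c-j_g)+(r-j_g)+1\ge2$ counters of rank $j_g$.) Up to a nonzero constant,
$\det(v_a(t))_{a\in I}$ is the product of $\Delta_J(t_g)$ and the determinant
in $V/V_g$ of the vectors $v_a(t)$, $a\in I\setminus J$. By (I) and convexity,
the latter has the same nonzero sign in all states. This proves (III).
\end{proof}

We now fix such an $\eta$.

\begin{lemma}\label{lem:perturb}
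The numbers $\zeta_a$ can all be chosen positive, so that (I), (II) and (III)
hold.
\end{lemma}
\begin{proof}
We start from Lemma~\ref{lem:start} and perturb the sets one at a time.
Suppose that the three conditions hold, and that $K_a$, with $a\in g$, is
unperturbed. Give $\zeta_a$ a sufficiently small positive value. Condition
(III) is preserved by continuity. By (P2), so are (I) and the independence of
all the subcollections to which (II) already applied.

A subcollection to which (II) newly applies consists of $K_a$, exactly $j_g$
unperturbed sets of $g$, and possibly further sets. These $j_g$ sets project to
zero in $V/V_g$. There are at most $r-j_g$ remaining sets, counting $K_a$. Each
of them either belongs to another counter, or is a perturbed set $K_{a'}$ of
$g$, whose image in $V/V_g$ is that of the single vector
$\zeta_{a'}\psi_{a'}$. By (I), the images of the remaining sets are
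independent. So a linear dependence can involve only the $j_g$ unperturbed
sets, and these are already known to be independent.
\end{proof}

When no set is unperturbed, (II) says that $\{K_1,\ldots,K_n\}$ is
$(k-1)$-separated. By (III), the $\Omega(n^{L(k,d)})$ transversals $F_t$ induce
distinct order types. Together with Theorem~\ref{thm:upper}, this proves our
main result.

\begin{theorem}\label{thm:main}
For all $2\le k\le d-2$, we have $g_{k,d}(n)=\Omega(n^{L(k,d)})$ and
$g_{k,d}(n)=O(n^{U(k,d)})$, with $L$ and $U$ as in (\ref{eq:L}) and
(\ref{eq:U}). In particular, for every $d\ge4$, the maximum number of order
types induced by the plane transversals of a $1$-separated collection of $n$
convex sets in $\reals^d$ is $\Omega(n^{5d-16})$ and $O(n^{5d-10})$.
\end{theorem}

We finish by checking the estimates for $L$ stated in the introduction. For
$k=2$ we have $L=2(d-2)+3(d-4)$; when $d=4$, rank $3$ is not admissible, but
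the second term is zero. If $d\ge2k$, then every integer $j$ with
$r/2<j\le3r/4$ is admissible and has $d+2-2j\ge d/4$. There are $\Omega(k)$
such integers, so $L=\Omega(k^2d)$. Finally, for fixed $k$ and large $d$, the
coefficient of $d$ in $L$ is $\sum_{r/2<j\le r}j\ge(3r^2+2r)/8$, and in $U$ it
is $\sum_{2\le j\le r}j=(r^2+r-2)/2$. The ratio of the two is below $1.36$ for
every $r$.

\section{Discussion}

Theorem~\ref{thm:main} shows that Wenger's bound for lines has no direct
analogue for flats. Already for planes in $\reals^6$, general convex polytopes
admit asymptotically more order types than any sets of constant description
complexity.

The main question left open is the coefficient of $d$ in the exponent when
$k\ge3$. The upper bound allows a contribution from every rank $2\le j\le k+1$,
while the construction uses only ranks above $(k+1)/2$. With smaller ranks, a
single tuple could contain full groups from two counters, and the proof of
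Lemma~\ref{lem:start} would break down. The first open case is $k=3$, where the
coefficient lies between $7$ and $9$. For planes, it remains to close the
additive gap of $6$ in the exponent. Finally, our construction gives nothing
when $d-k\le(k+1)/2$, and we do not know the order of magnitude of the exponent
when the codimension is much smaller than $k$.

\end{document}
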